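\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Ent}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\title{Peeling sequences: an entropy formula and the optimality of block constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A \emph{peeling sequence} lists a finite point set by repeatedly deleting a
vertex of the convex hull of what is left. The known exponential upper bounds
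on the number $g(S)$ of these sequences come from particular recursive
constructions. We treat all sets in $\R^d$ with a given limit distribution
$\mu$, where $\mu$ has compact support and vanishes on hyperplanes. Let
$h(\mu)$ be the supremum of the conditional entropy of a $\mu$-random point
given the value of a quasi-concave function with null level sets. We prove that
every such sequence of sets has $g(S_n)\ge e^{(h(\mu)-o(1))n}$. Under a tail
condition slightly stronger than $h(\mu)<\infty$, this is exact, and independent
random points attain it. Under the same condition, recursive block constructions
come arbitrarily close to this rate. We also show that exponential growth forces
$\mu$ onto countably many Lipschitz curves. The growth rate of the unrestricted
minimum remains open.
\end{abstract}

\noindent\textbf{Keywords.} Peeling sequences; convex hull; conditional entropy;
random point sets; floating body.\\
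\textbf{2020 Mathematics Subject Classification.} 52C35, 05A16, 60D05.

\section{Introduction}
Fix $d\ge2$, and let $S\subset\R^d$ be a finite set in general position, so that
any $d+1$ or fewer of its points are affinely independent. If we keep deleting a
vertex of the convex hull of the remaining points, we list $S$ in some order.
These orders are the \emph{peeling sequences} of $S$, and $g(S)$ is their number.
Let
\[
 g_d(n)=\min\{g(S):S\subset\R^d\text{ in general position},\ |S|=n\}.
\]
The study of this minimum goes back to Dumitrescu~\cite{Dum22}.

There are at least $d+1$ choices in all but the last $d$ steps, so
$g_d(n)=\Omega((d+1)^n)$. Dumitrescu and T\'oth~\cite{DT25} gave exponential
upper bounds by placing thin copies of a smaller set on $d+1$ rays. In the plane
their base was $12.29$. It was lowered to $9.78$ by Simon~\cite{Simon26}, to
$8+o(1)$ by Hisatsuga, Johnston and Miyazaki~\cite{HJM26}, and to $6.57$ by
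Simon~\cite{SimonDir}, who also showed that the base for his oriented version of
the construction is at least $5.22$. Constructions with more blocks improve the
bound in higher dimensions~\cite{SimonHigher26}. These results leave two basic
questions. What geometric quantity is the base of the exponential? Can sets
with no recursive structure do better? We answer both for a broad class of
sequences, described by their limit distributions.

Limit distributions are familiar from the theory of convex layers, where all
hull vertices are deleted at once. Calder and Smart~\cite{CS20} found the limit
shape of the layers of a sample from a continuous positive density. The measures
relevant here turn out to be singular. For the relation between measures and
limits of order types, see Goaoc et al.~\cite{GHJSV}.

A \emph{distribution} will mean a compactly supported Borel probability measure
$\mu$ on $\R^d$ which vanishes on every hyperplane. We write $S_n\to\mu$ if the
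$S_n$ are $n$-point sets in general position whose uniform measures converge
weakly to $\mu$. A \emph{clock} is a Borel function $f:\R^d\to\R$ such that
$\{f\ge s\}$ is convex and $\mu(f=s)=0$ for every $s$. One should think of $f(p)$
as the time at which $p$ is deleted. Let $X$ have law $\mu$, and let $\mu_s$ be
its conditional law given $f(X)=s$. With natural logarithms, put
\[
 I_f(p)=-\log\mu_{f(p)}(\{p\})\in[0,\infty],\qquad
 \Ent(X\mid f(X))=\int I_f\,d\mu,
\]
and define
\[
 \boxed{h(\mu)=\sup_{f\text{ clock}}\Ent(X\mid f(X)).}
\]
For instance, a clock which consumes three blocks on three rays at equal speeds
has entropy $\log3$. Finally, set
\[
 \varphi(u)=\sup_{f\text{ clock}}\mu(I_f>u),
\]
and call $\mu$ \emph{tame} if $\int_0^\infty\varphi(u)\,du<\infty$. This is the
condition $h(\mu)<\infty$ with the supremum moved inside the integral. It holds
whenever $\sup_f\int I_f^{1+\eps}\,d\mu<\infty$ for some $\eps>0$.

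\begin{theorem}\label{thm:main}
Let $\mu$ be a distribution on $\R^d$.
\begin{enumerate}
\item[(a)] If $S_n\to\mu$, then $\liminf g(S_n)^{1/n}\ge e^{h(\mu)}$.
\item[(b)] Let $R_n=\{X_1,\dots,X_n\}$, where the $X_i$ are independent with law
$\mu$. If $\mu$ is tame, then almost surely $\lim g(R_n)^{1/n}=e^{h(\mu)}$.
\end{enumerate}
\end{theorem}

Thus $e^{h(\mu)}$ is exactly the least growth rate among sets converging to a
tame $\mu$. No arrangement of the individual points improves on the random one.

A \emph{block construction} is given by a set $P$ of $m\ge2$ points in general
position and a line $\ell_p$ through each $p\in P$. Its $n$-point set is obtained
by replacing every $p$ with a small affine copy of its $\lceil n/m\rceil$-point
set, flattened along $\ell_p$, and discarding surplus points. Up to rounding,
the planar sets in \cite{DT25,Simon26,HJM26,SimonDir} are of this form with $m=3$.

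\begin{theorem}\label{thm:blocks}
For every tame distribution $\mu$ and every $\eps>0$ there is a block
construction whose sets satisfy $\limsup g(S_n)^{1/n}\le e^{h(\mu)}+\eps$.
Consequently, no sequence with a tame limit has a growth rate below the infimum
of the rates of block constructions.
\end{theorem}

The next theorem needs no tameness assumption.

\begin{theorem}\label{thm:curves}
If $S_n\to\mu$ and $g(S_n)\le C^n$ for a constant $C$, then $\mu$ is
concentrated on countably many Lipschitz curves.
\end{theorem}

The basic example of a tame distribution is the limit of the construction
of~\cite{DT25}, drawn with the same flattening at each level.

\begin{proposition}\label{prop:example}
In every dimension there is a self-affine distribution with $d+1$ blocks for
which $\varphi$ decays exponentially.
\end{proposition}

We do not determine the growth rate of $g_d(n)$, and we give no new numerical
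bound for it. Our theorems do not cover sequences in which a positive fraction
of the points collapses onto a hyperplane; see Section~\ref{sec:remarks}.

Several of our tools have earlier sources. Lemma~\ref{lem:count} adapts
Stanley's transfer map for posets~\cite{Stanley86}, and the use of weights and
entropy to count orders follows Kahn and Kim~\cite{KK95}. The deletion rule in
Lemma~\ref{lem:key} iterates the convex floating body~\cite{BL88,SW90}. The proof
of Lemma~\ref{lem:layers} combines $\eps$-nets~\cite{HW87} with sample
compression~\cite{FW95}. Lemma~\ref{lem:small} is a Kraft-type estimate, in the
spirit of \cite{HJM26,SimonDir} and of work on sorting in
antimatroids~\cite{Ber25}. Simplified peeling sequences and the forced order
inside a thin block come from~\cite{DT25}.

Sections~\ref{sec:plans} and~\ref{sec:floating} prove Theorem~\ref{thm:main}(a),
and Section~\ref{sec:arms} proves Theorem~\ref{thm:curves}.
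Sections~\ref{sec:small} and~\ref{sec:counting} prove Theorem~\ref{thm:main}(b).
Theorem~\ref{thm:blocks} is deduced in Section~\ref{sec:blocks}, and
Proposition~\ref{prop:example} is checked in Appendix~\ref{sec:example}.

\section{Deletion plans and their duration}\label{sec:plans}
Throughout, $\mu$ is a distribution and $\Omega$ is a closed ball containing its
support. Halfspaces are open. A halfspace is \emph{rational} if it has a defining
inequality with rational coefficients. Any point outside a compact convex set
lies in a rational halfspace missing that set.

A \emph{plan} is a finite sequence of rounds. Round $j$ is a finite family of
halfspaces $H_{ji}$, and the halfspaces of all rounds together cover $\R^d$. Let
$P_j$ be the set left uncovered by the first $j$ rounds, and call
$C_{ji}=H_{ji}\cap P_{j-1}$ the \emph{caps} of round $j$. The caps of one round
are emptied in parallel. Accordingly, the \emph{duration} of the plan for a
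finite measure $\nu$ is
\[
 \sum_j\max_i\nu(C_{ji}).
\]
Let $T(\nu)$ be the infimum of the durations of all plans. Clearly $T$ is
monotone and positively homogeneous.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $T(\nu+\nu')\le T(\nu)+\nu'(\R^d)$.
\item[(b)] Let $\R^d=K_0\supset K_1\supset\dots\supset K_k$ be Borel sets with
$\nu(K_k)=0$. Suppose that $\nu$-almost every point of $K_{j-1}\setminus K_j$
lies in a halfspace $H$ with $\nu(H\cap K_{j-1})\le\tau_j$. Then
$T(\nu)\le\sum_j\tau_j$.
\item[(c)] $T(\mu|_{\partial K})=0$ for every convex set $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because caps of different rounds are disjoint.

For (b), the union of the halfspaces allowed at step $j$ is the union of
countably many of them. So finitely many cover $K_{j-1}\setminus K_j$ up to a set
$F_j$ of measure at most $\eps/k$. Use these as round $j$, and add a last round
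covering $\R^d$. Outside $F=K_k\cup\bigcup F_j$ we have $P_j\subset K_j$ for all
$j\le k$. Hence $T(\nu|_{\R^d\setminus F})\le\sum\tau_j$. Apply (a) and let
$\eps\to0$.

For (c), a supporting hyperplane at $p\in\partial K$ has measure zero. Moving it
slightly inwards gives a halfspace containing $p$ of arbitrarily small
$\mu|_{\partial K}$-measure. Apply (b) with $k=1$ and $K_1=\emptyset$.
\end{proof}

If points can be made heavy while the duration stays short, then there are many
peeling sequences.

\begin{lemma}\label{lem:count}
Let $x\ge1$ be a bounded Borel function with $T(x\mu)\le1$. If $S_n\to\mu$, then
\[
 \liminf\frac1n\log g(S_n)\ge\int\log x\,d\mu.
\]
\end{lemma}

\begin{proof}
For $y\in(0,\infty)^{S_n}$, run the following process from time $0$. As soon as
a point $p$ is a vertex of the hull of the remaining points, it waits for time
$y_p$ and is then deleted. Let $\tau(y)$ be the time of the last deletion.

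For almost every $y$ the deletion times are distinct, and their order is a
peeling sequence $(p_1,\dots,p_n)$. Fix this sequence. The deletion times satisfy
$t_k=y_{p_k}+t_{l(k)}$, where $t_0=0$ and $l(k)<k$ depends only on the sequence.
So $y\mapsto t$ is linear and preserves volume. Since
$\int_{0<t_1<\dots<t_n}e^{-t_n}\,dt=1$, we obtain
\[
 g(S_n)\ge\int e^{-\tau(y)}\,dy.
\]

Fix $\eps>0$ and a bounded continuous $x'\ge1$ with $\int|x-x'|\,d\mu<\eps$. By
Lemma~\ref{lem:basic}(a), some plan has duration less than $1+\eps$ for $x'\mu$.
Let $Y_p=x'(p)\xi_p$, where the $\xi_p$ are independent exponential variables of
mean one. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 g(S_n)\ge\Ex\bigl[e^{\sum_p\xi_p-\tau(Y)}\bigr]\prod_px'(p)
 \ge e^{\,n-\Ex\tau(Y)}\prod_px'(p).
\end{equation}
Once all points outside $P_{j-1}$ are gone, each cap of round $j$ which still
contains a point contains a hull vertex. Therefore
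\[
 \tau(Y)\le\sum_j\max_i\sum_{p\in S_n\cap C_{ji}}Y_p.
\]
Each inner sum has mean $n\int_{C_{ji}}x'\,d\mu+o(n)$ and variance $O(n)$, and the
number of caps is fixed. Thus $\Ex\tau(Y)\le(1+\eps)n+o(n)$. By
\eqref{eq:jensen}, the lower limit is at least $\int\log x\,d\mu-2\eps$.
\end{proof}

Short plans also produce clocks with large entropy.

\begin{lemma}\label{lem:clock}
For every Borel set $E$ and every $u\ge0$,
\[
 \mu(E)\le\varphi(u)+e^u\,T(\mu|_E).
\]
In particular, if $h(\mu)<\infty$, then $T(\mu|_E)>0$ whenever $\mu(E)>0$.
\end{lemma}

\begin{proof}
Fix a plan and put $\nu=\mu|_E+\eps\mu$. Let $a_j$ be the $\nu$-duration of the
rounds before round $j$, and let $\tau$ be the total $\nu$-duration. Write
$H_{ji}=\{\lambda_{ji}>0\}$ with $\lambda_{ji}$ affine, and set
\[
 F_{ji}(p)=\nu\bigl(C_{ji}\cap\{\lambda_{ji}>\lambda_{ji}(p)\}\bigr).
\]
As hyperplanes are null, $F_{ji}$ carries $\nu|_{C_{ji}}$ to Lebesgue measure on
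an interval. For $p\in P_{j-1}\setminus P_j$ define
\[
 f(p)=a_j+\min\{F_{ji}(p):p\in H_{ji}\}.
\]
For $a_j<s\le a_{j+1}$, the set $\{f\ge s\}$ is $P_{j-1}$ with some halfspaces
removed, so it is convex. The level sets of $f$ are $\nu$-null, hence $\mu$-null.
Thus $f$ is a clock.

Split $A=E\cap\{I_f\le u\}$ into Borel sets $A_{ji}$ according to the round and
the first index attaining the minimum. Then $\nu(A_{ji})$ is at most the Lebesgue
measure of the analytic set $f(A_{ji})\subset[0,\tau]$. Every level set of $f$
contains at most $e^u$ points of $A$. Summing gives $\mu(A)\le e^u\tau$, so
$\mu(E)\le\varphi(u)+e^u\tau$. Let $\eps\to0$ and take the infimum over plans.
The last assertion follows from $\varphi(u)\le h(\mu)/u$.
\end{proof}

\section{The floating body argument}\label{sec:floating}
We now pass from clocks to plans. Points with the same value of $f$ need not be
independently removable, since they may lie on a common flat face. We handle
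this by deleting all light caps greedily, and using $f$ only as a deadline.

Consider the condition
\begin{equation}\label{eq:null}
 \mu(\partial K)=0\quad\text{for every convex set }K.
\end{equation}
By Lemmas~\ref{lem:basic}(c) and~\ref{lem:clock}, it holds if $h(\mu)<\infty$.
We use Blaschke's selection theorem: the nonempty compact convex subsets of
$\Omega$ form a compact space in the Hausdorff metric. If $C_k\to C$ in this
space, then every compact subset of $\inte C$ eventually lies in $\inte C_k$, and
every neighbourhood of $C$ eventually contains $C_k$.

A clock is \emph{normalized} if it takes values in $[0,1]$ and $f(X)$ is uniform.
Composing any clock with the distribution function of $f(X)$ normalizes it, and
changes $I_f$ only on a null set. In the next two lemmas we assume
\eqref{eq:null}, $f$ is a normalized clock, $x\ge0$ is a bounded Borel function,
and
\[
 \nu=x\mu,\qquad\nu_s=x\mu_s,\qquad\text{so that}\quad\nu=\int_0^1\nu_s\,ds.
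\]

\begin{lemma}\label{lem:key}
Suppose that $T(\nu)>v>0$. Then there are $\eps>0$ and a Borel set $Y$ with
$\nu(Y)>0$ such that the following holds for every $s\in f(Y)$. The measure
$\nu_s$ is concentrated on $\{f=s\}$, and every rational halfspace $H$ with
\begin{equation}\label{eq:local}
 \nu(H\cap Y\cap\{f>s\})>0,\qquad\nu(H\cap\{f>s+\eps\})=0
\end{equation}
satisfies $\nu_s(H\cap Y)>v$.
\end{lemma}

\begin{proof}
Choose $w$ with $v<w<T(\nu)$. For an integer $r$, define convex sets
$\R^d=K_0\supset\dots\supset K_r$ as follows. Obtain $K_j'$ from $K_{j-1}$ by
removing all halfspaces $H$ with $\nu(H\cap K_{j-1})\le w/r$, and put
$K_j=K_j'\cap\{f\ge j/r\}$. Let $F_r=\bigcup_j(K_j'\setminus K_j)$ be the set
removed by the deadline. Lemma~\ref{lem:basic}(b), applied to $\nu$ restricted to
the complement of $F_r$, and Lemma~\ref{lem:basic}(a) give
\[
 T(\nu)\le w+\nu(F_r).
\]

Put $f_r(p)=\max\{j/r:p\in K_j\}$. Then $f_r\le f$ everywhere, and $f<f_r+1/r$ on
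$F_r$. Pass to a subsequence along which, for each rational $b$, the convex sets
$\{f_r\ge b\}\cap\Omega$ are eventually empty or have convergent closures. By
\eqref{eq:null}, $f_r$ then converges $\mu$-almost everywhere to a Borel function
$f'\le f$. Let $Y_0=\{f'=f\}$. Almost every point lying in infinitely many $F_r$
belongs to $Y_0$. Hence
\[
 \nu(Y_0)\ge T(\nu)-w>0.
\]

We claim that for every halfspace $H$ and all $0\le s<b<1$,
\begin{equation}\label{eq:speed}
 \nu(H\cap\{f'>b\})>0\quad\Longrightarrow\quad
 \nu(H\cap\{s\le f'\le b\})\ge w(b-s).
\end{equation}
Indeed, for large $r$ and all $j\le br$ we have $\nu(H\cap K_j)\ge w/r$. Some
translate $H'\subset H$ then has $\nu(H'\cap K_j)=w/r$, and it is removed in the
next step. So $\nu(H\cap\{f_r=j/r\})\ge w/r$. Sum over $j/r\in[s,b]$ and pass to
the limit.

Let $\rho_\eps$ be the image under $f'$ of the restriction of $\nu$ to
$\{0<f-f'\le\eps\}$. Its total mass tends to $0$ with $\eps$. By Lebesgue's
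differentiation theorem, there is a Borel set $G\subset(0,1)$ of measure at least
$1-\rho_\eps(\R)/(w-v)$ such that for each $s\in G$:
\begin{itemize}
\item $\lim_{b\downarrow s}\rho_\eps([s,b])/(b-s)<w-v$;
\item $s$ is a Lebesgue point of $t\mapsto\nu_t(H\cap Y_0)$ for every rational $H$;
\item $\nu_s$ is concentrated on $\{f=s\}$.
\end{itemize}
Take $\eps$ so small that $Y=Y_0\cap f^{-1}(G)$ has positive $\nu$-measure.

Let $s\in G$, and let $H$ be rational and satisfy \eqref{eq:local}. The first
condition lets us apply \eqref{eq:speed} for $b$ slightly larger than $s$. By the
second, $\nu$-almost every point of $H$ with $f'\ge s$ has $f-f'\le\eps$. Therefore
\[
 w(b-s)\le\int_s^b\nu_t(H\cap Y_0)\,dt+\rho_\eps([s,b]).
\]
Dividing by $b-s$ and letting $b\downarrow s$ gives
$\nu_s(H\cap Y)=\nu_s(H\cap Y_0)>v$.
\end{proof}

\begin{lemma}\label{lem:atoms}
Let $a\ge0$. If, for almost every $s$, all atoms of $\nu_s$ have mass at most
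$a$, then $T(\nu)\le a$.
\end{lemma}

\begin{proof}
Otherwise apply Lemma~\ref{lem:key} with $a<v<T(\nu)$. Almost every $s$ has the
following two properties. First, $\nu_s$ is supported in $\Omega$ and vanishes on
the boundary of $\{f\ge b\}$ for every rational $b$. Second, for each rational
$H$, the inequality $\nu_s(H\cap Y)>0$ implies the first condition in
\eqref{eq:local}. Choose such an $s\in f(Y)$ for which $\nu_s(Y)>0$ and the bound
on the atoms holds.

Take a rational $b\in(s,s+\eps)$, and let $Q$ be the closure of
$\{f\ge b\}\cap\Omega$. Then $\nu_s(Q)=0$, so the support $A$ of $\nu_s|_Y$ is not
contained in $Q$. Hence $\conv(A\cup Q)$ has an extreme point $p\in A\setminus Q$.
Choose an open neighbourhood $U$ of $p$ with $U\cap Q=\emptyset$ and
$\nu_s(U)<v$. As $p$ is extreme, it is outside the convex hull of the compact set
$(A\cup Q)\setminus U$. So some rational halfspace $H$ contains $p$ and misses
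this set. Then $0<\nu_s(H\cap Y)<v$ and $H$ satisfies \eqref{eq:local},
contradicting Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $\mu(\partial K)>0$ for a convex set $K$, then $x=1+M\mathbf1_{\partial K}$ has
$T(x\mu)\le1$ for every $M$, by Lemma~\ref{lem:basic}. Lemma~\ref{lem:count} gives
$g(S_n)^{1/n}\to\infty$.

Otherwise \eqref{eq:null} holds. Let $f$ be a normalized clock, and put
$x=\min(e^{I_f},M)$ with $M\ge1$. Every atom of $x\mu_s$ has mass at most $1$, for
almost every $s$. By Lemma~\ref{lem:atoms}, $T(x\mu)\le1$. Apply
Lemma~\ref{lem:count}, let $M\to\infty$, and take the supremum over $f$.
\end{proof}

\section{Nests and their arms}\label{sec:arms}
Assume in this section that $h(\mu)<\infty$, so \eqref{eq:null} holds. We show
that along any clock, the distribution splits into pieces with a forced order
of deletion.

A \emph{nest} is a decreasing family $\mathcal K=(K_b)$ of compact convex subsets
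of $\Omega$, indexed by the rationals $b\in(0,1)$, with $\mu(K_b)=1-b$. It defines
the normalized clock
\[
 f(p)=\sup\bigl(\{0\}\cup\{b:p\in K_b\}\bigr),
\]
and $\{f>b\}\subset K_b\subset\{f\ge b\}$. A compact set $Z$ is an \emph{arm} of
$\mathcal K$ if $f$ is injective on $Z$, and there are an index $b$ and a compact
convex set $Q\subset\inte K_b$ such that $Z\cap K_b=\emptyset$ and
\begin{equation}\label{eq:arm}
 p\in\conv(Q\cup\{q\})\qquad\text{whenever }p,q\in Z\text{ and }f(q)<f(p).
\end{equation}

\begin{lemma}\label{lem:arms}
For every nest and every $\delta>0$, there are finitely many disjoint arms whose
union has measure greater than $1-\delta$.
\end{lemma}

\begin{proof}
It suffices to find an arm of positive measure in any Borel set $E$ of positive
measure. A maximal disjoint family of such arms is then countable and has full
measure.

By Lemmas~\ref{lem:clock} and~\ref{lem:atoms}, $\mu_s|_E$ has an atom for a set of
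$s$ of positive measure. Each atom carries more than half of the $\mu_s$-mass of
some open rational box around it. So for some such box $U$, the set
\[
 \bigl\{p\in E\cap U:\mu_{f(p)}(\{p\})>\tfrac12\mu_{f(p)}(U)\bigr\}
\]
has positive measure, and $f$ is injective on it. By Lusin's theorem it contains
a compact set $W$ of positive measure on which $f$ is continuous and which misses
every $\partial K_b$.

By Lemma~\ref{lem:clock}, $T(\mu|_W)>0$. Apply Lemma~\ref{lem:key} to
$\nu=\mu|_W$; we may assume that $Y\subset W$. Choose a rational $b\in(0,1)$ and a
compact set $Z\subset Y$ of positive measure on which $b-\eps/2<f<b$. Replace $Z$
by the support of $\mu|_Z$, and put
\[
 Q=\conv\bigl(W\cap\{f\ge b+\eps/2\}\bigr).
\]
Then $Q$ is a compact subset of $\inte K_b$, and $Z\cap K_b=\emptyset$.

Suppose that \eqref{eq:arm} fails for $p,q$, and let $s=f(q)$. Some rational
halfspace $H$ contains $p$ and misses $Q\cup\{q\}$. The first condition in
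\eqref{eq:local} holds because $p$ is in the support of $\mu|_Z$ and $f|_Z$ is
continuous. The second holds because $H$ misses $Q$. But $q$ is the only point of
$Y$ at level $s$, so $\nu_s(H\cap Y)=0$. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Theorem~\ref{thm:main}(a) gives $h(\mu)<\infty$. Take any nest, for example one
cut from $\Omega$ by parallel hyperplanes. Countably many of its arms carry
$\mu$. For an arm $Z$, choose a linear functional $\lambda$ strictly separating
$Z$ from $Q$. By \eqref{eq:arm}, the difference of two points of $Z$ is a multiple
of a vector from $Z$ to $Q$. Hence $|p-q|\le C'|\lambda(p)-\lambda(q)|$ on $Z$ for
a constant $C'$. So $Z$ is a Lipschitz image of a subset of $\R$, and the map
extends to a Lipschitz curve.
\end{proof}

\section{Small subsets of the sample}\label{sec:small}
From now on $\mu$ is tame. The sample $R_m$ is almost surely in general position.
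The arms leave about $\delta m$ of its points uncovered, and a priori these could
have $(\delta m)!$ peeling sequences. To rule this out, we show that a subset of
the sample with few convex layers must be small.

\begin{lemma}\label{lem:layers}
There are $a,C>0$, depending only on $d$, such that the integrable function
$\psi(u)=\varphi(au)+Ce^{-au}$ has the following property. Almost surely, for all
large $m$ and all $u\ge0$, every subset of $R_m$ with at most $me^{-u}$ convex
layers has at most $\psi(u)m$ points.
\end{lemma}

\begin{proof}
Put $c=3(d+5)$, and let $M$ be an integer larger than a suitable $M_0(d)$. We
show that every nonempty $A\subset R_m$ with $k\le mM^{-c}$ layers satisfies
\begin{equation}\label{eq:layers}
 |A|\le\bigl(\varphi(\log M)+12M^{-1/3}\bigr)m.
\end{equation}
The lemma follows by taking $M=\lfloor e^{u/c}\rfloor$ and $a=1/(6c)$, with $C$
large enough to cover bounded $u$. Let $L_1,\dots,L_k$ be the layers of $A$ from
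the outside, and write $n_j=|L_j|$ and $L_{\ge j}=\bigcup_{i\ge j}L_i$.

\smallskip\noindent\emph{Step 1: a skeleton.}
The $\eps$-net theorem~\cite{HW87} says that a finite set $L\subset\R^d$ has a
subset of size $O_d(\eps^{-1}\log(2/\eps))$ meeting every halfspace which contains
more than $\eps|L|$ of its points. Choose such a subset of each $L_j$, with
$\eps=n_j^{-1/3}$. Together they have
$O(\sum\sqrt{n_j})=O(\sqrt{km})\le m/M$ points. Add every point of $A$
independently with probability $1/M$, and call the resulting set $\Sigma$. Put
\[
 Q_0=\R^d,\qquad Q_j=\conv(\Sigma\cap L_{\ge j})\quad(1\le j\le k),\qquad
 Q_{k+1}=\emptyset.
\]
For $p\in L_i$, let $w_p$ be the least $w\ge1$ such that $w=i$ or
$p\in\conv((\Sigma\cap L_{\ge i-w})\setminus\{p\})$. Each earlier layer has $d+1$
points whose hull contains $p$, and they are all selected with probability
$M^{-d-1}$. So $\Ex w_p\le M^{d+1}$. By Markov's inequality we can fix $\Sigma$ with
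\begin{equation}\label{eq:skeleton}
 |\Sigma|\le4m/M,\qquad\sum_{p\in A}w_p\le3mM^{d+1}.
\end{equation}

\smallskip\noindent\emph{Step 2: a short code.}
The \emph{code} of $A$ consists of the indices of the sample points in $\Sigma$,
the numbers $w_p$ for these points, and the sequence $(n_1,\dots,n_k)$. By
\eqref{eq:skeleton} and the bound on $k$, there are $\exp(O(m\log M/M))$ possible
codes.

A point $p\in\Sigma\cap L_i$ is a vertex of $Q_j$ exactly when $i-w_p<j\le i$. So
the $Q_j$ can be recovered from the code and the positions of the points of
$\Sigma$. Start with $Q_1=\conv\Sigma$, and at each step discard the points which
have been vertices $w_p$ times. We use this rule, with $Q_0=\R^d$ and
$Q_{k+1}=\emptyset$, to define nested sets for every possible code.

\smallskip\noindent\emph{Step 3: a set of small measure for each code.}
Put $D=M^{d+2}$ and $n_i=0$ for $i>k$. For $0\le j\le k$ let
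\[
 W_j=Q_j\setminus Q_{j+1},\qquad
 D_j=1+\sum_{i=j+1}^{j+D}n_i^{2/3},\qquad\beta_j=\frac{MD_j}m.
\]
H\"older's inequality gives $\sum D_j\le2k+Dk^{1/3}m^{2/3}\le3mM^{-3}$, so
$\sum\beta_j\le3M^{-2}$.

As long as some rational halfspace missing $Q_{j+1}$ contains more than $\beta_j$
of the remaining measure of $W_j$, remove from $W_j$ the first such halfspace in
a fixed enumeration. This happens at most $\mu(W_j)/\beta_j$ times. Let $E$ be the
union of what remains of the $W_j$. Lemma~\ref{lem:basic}(b) gives
$T(\mu|_E)\le3M^{-2}$, and then Lemma~\ref{lem:clock} gives
\[
 \mu(E)\le\varphi(\log M)+3/M.
\]

For a fixed code, $E$ depends only on the sample points indexed by the code. By
Hoeffding's inequality~\cite{Hoe63}, more than $(\mu(E)+M^{-1/3})m$ of the other
points fall in $E$ with probability at most $\exp(-2mM^{-2/3})$. The union over
all codes has probability at most $\exp(-mM^{-2/3})$. Only $M\le m^{1/c}$ can
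occur, so these bounds are summable over $M$ and $m$. Almost surely, none of these
events occurs for large $m$.

\smallskip\noindent\emph{Step 4: counting $A$.}
Call $p\in A\setminus\Sigma$ \emph{ordinary} if $w_p\le D$. By
\eqref{eq:skeleton}, at most $7m/M$ points of $A$ are not ordinary. An ordinary
point $p\in L_i$ lies in $Q_{i-w_p}$ but not in $Q_i$. So if $p\in W_j$, then
$j<i\le j+D$. A halfspace missing $Q_{j+1}$ contains at most $n_i^{2/3}$ points of
each layer with $i>j$, and hence at most $D_j$ ordinary points of $W_j$. The parts
removed in Step~3 therefore contain at most
\[
 \sum_jD_j\,\mu(W_j)/\beta_j=m/M
\]
ordinary points. All other ordinary points lie in $E$. Adding these bounds proves
\eqref{eq:layers}.
\end{proof}

To handle Theorems~\ref{thm:main}(b) and~\ref{thm:blocks} together, we allow
multiplicities. An \emph{$N$-fold peeling} of a finite set $P$ is a word in which
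each point of $P$ occurs $N$ times, and each letter is a vertex of the convex hull
of the letters from its position onwards. Let $g^{(N)}(P)$ be the number of these
words, so that $g^{(1)}=g$. Restricting such a word to a subset of $P$ gives an
$N$-fold peeling of that subset.

\begin{lemma}\label{lem:small}
There is a function $\omega$ with $\omega(\delta)\to0$ as $\delta\to0$ such that,
almost surely, for all large $m$,
\[
 g^{(N)}(P)\le e^{\omega(\delta)Nm}\qquad
 \text{whenever }N\ge1,\ P\subset R_m,\ |P|\le\delta m.
\]
\end{lemma}

\begin{proof}
Take an $N$-fold peeling of $P$. For $p\in P$, let $t_0+1$ be the first position at
which $p$ is a vertex of the hull of the remaining letters, and let
$t_1<\dots<t_N$ be the positions of $p$. Record the positive integers
$y_{p,i}=t_i-t_{i-1}$. They determine the word: given the letters before a
position, we know which points have become vertices and when, and hence which
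point is due. It follows that
\[
 \sum_{\text{words}}\ \prod_{p,i}y_{p,i}^{-2}
 \le\Bigl(\sum_{y\ge1}y^{-2}\Bigr)^{N|P|}\le e^{N|P|}.
\]
Choose a word with the smallest summand, and put $x_p=\frac1N\sum_iy_{p,i}\ge1$.
The inequality of arithmetic and geometric means gives
\[
 \frac1N\log g^{(N)}(P)\le|P|+2\sum_p\log x_p.
\]

The point $p$ is a vertex at $Nx_p$ consecutive positions. If $x_p>e^u$, one of
these is a multiple of $\lceil Ne^u\rceil$. There are at most $me^{-u}$ such
multiples. By induction on $j$, a point of $\{p:x_p>e^u\}$ which is a vertex at the
$j$th multiple lies in the first $j$ convex layers of that set. So
Lemma~\ref{lem:layers} applies, and
\[
 \sum_p\log x_p=\int_0^\infty|\{p:x_p>e^u\}|\,du
 \le m\int_0^\infty\min(\delta,\psi(u))\,du.
\]
Take $\omega(\delta)=\delta+2\int_0^\infty\min(\delta,\psi(u))\,du$. This tends to
zero by dominated convergence.
\end{proof}

\section{The counting argument}\label{sec:counting}
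Suppose that a line $\ell_p$ is given through each point $p$. We say that $p$ is
\emph{shielded} in an $N$-fold peeling if $\ell_p$ meets the interior of the convex
hull of the letters after the last occurrence of $p$.

\begin{proposition}\label{prop:sample}
Let $\mu$ be tame and $\eta>0$. Almost surely, for all large $m$, there are lines
$\ell_p$ through the points of $R_m$ such that for every $N\ge1$:
\begin{enumerate}
\item[(i)] $g^{(N)}(R_m)\le e^{(h(\mu)+\eta)Nm}$;
\item[(ii)] in every $N$-fold peeling of $R_m$, all but at most $\eta m$ points
are shielded.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $h=h(\mu)$, and choose $\delta>0$ with $4\delta+\omega(\delta)\le\eta$. Let
$\mathcal X$ be the space of all families of nonempty compact convex subsets of
$\Omega$ indexed by the rationals in $(0,1)$, with the product topology. It is
compact and metrizable. By \eqref{eq:null}, the nests form a closed subset.

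\smallskip\noindent\emph{Step 1: a finite cover of the nests.}
Fix a nest $\mathcal K$ with clock $f$. By Lemma~\ref{lem:arms}, choose disjoint
arms $Z_1,\dots,Z_k$, with data $b_i,Q_i$, such that the complement $Z_0$ of their
union has measure less than $\delta$. Give $p\in Z_i$ the label $\iota(p)=i$. Then
\[
 \Ent(\iota(X)\mid f(X))\le\int I_f\,d\mu\le h.
\]
Put $K_0=\Omega$ and $K_1=\emptyset$. For a power of two $J$, define $j(p)$ by
$p\in K_{(j(p)-1)/J}\setminus K_{j(p)/J}$. By martingale convergence we can fix $J$
with
\begin{equation}\label{eq:entropy}
 \Ent(\iota(X)\mid j(X))\le h+\delta.
\end{equation}
Choose $\delta'>0$ so that changing each probability in the joint law of
$(\iota(X),j(X))$ by at most $3\delta'$ changes this conditional entropy by at most
$\delta$. Let $V$ be an open set of measure less than $\delta'$ which contains
$\partial K_{j/J}$ for $0<j<J$.

There is an open neighbourhood $\mathcal U(\mathcal K)$ of $\mathcal K$ in
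$\mathcal X$ whose members $(K_b')$ all satisfy
\begin{align}
 Z_i\cap K'_{b_i}&=\emptyset,&Q_i&\subset\inte K'_{b_i}
 &&(1\le i\le k),\label{eq:near1}\\
 K_{j/J}\setminus V&\subset\inte K'_{j/J},&K'_{j/J}&\subset K_{j/J}\cup V
 &&(0<j<J).\label{eq:near2}
\end{align}
Finitely many of these neighbourhoods cover all nests. This cover does not depend
on the sample. Almost surely $R_m\to\mu$, the conclusion of Lemma~\ref{lem:small}
holds, and the law of large numbers holds for the finitely many sets $V$ and
$Z_i\cap\{j(p)=j\}$ arising from the cover. Assume all of this.

\smallskip\noindent\emph{Step 2: every peeling lies in the cover.}
For an $N$-fold peeling $\pi$ of $R_m$, let $K_b(\pi)$ be the convex hull of the
letters in positions greater than $bNm$. It contains at least $(1-b)m$ sample
points. A sample point in its interior cannot occur in an earlier position, so
there are at most $(1-b)m+1$ such points. By weak convergence and
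\eqref{eq:null}, every limit of families $(K_b(\pi))$ with $m\to\infty$ is a nest.
By compactness, for large $m$ all these families lie in the cover, whatever $N$ is.

\smallskip\noindent\emph{Step 3: counting in one neighbourhood.}
Consider the peelings $\pi$ with $(K_b(\pi))\in\mathcal U(\mathcal K)$. Cut the
positions into $J$ segments at the numbers $jNm/J$. By \eqref{eq:near2}, all
occurrences of a point $p\notin V$ lie in segment $j(p)$. Let $t_{ij}$ count the
letters with label $i$ in segment $j$. For large $m$, the number $t_{ij}/(Nm)$ is
within $3\delta'$ of $\mu(Z_i\cap\{j(p)=j\})$.

There are at most $(Nm+1)^{(k+1)J}$ tables $(t_{ij})$. By \eqref{eq:entropy} and the
entropy bound for multinomial coefficients, each comes from at most
$e^{(h+2\delta)Nm}$ sequences of labels. So at most $e^{(h+3\delta)Nm}$ sequences of
labels occur.

Now let $p,q$ be sample points in an arm $Z_i$ with $f(q)<f(p)$. By
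\eqref{eq:near1}, both occur only in positions up to $b_iNm$, and the hull of the
later letters contains $Q_i$. By \eqref{eq:arm}, $p$ is not a vertex while an
occurrence of $q$ remains. Hence the subword on each arm is forced. The word $\pi$
is therefore determined by its labels and its subword on $Z_0$. By
Lemma~\ref{lem:small}, the neighbourhood contains at most
\[
 e^{(h+3\delta+\omega(\delta))Nm}
\]
peelings. Summing over the finite cover proves (i).

\smallskip\noindent\emph{Step 4: the lines.}
Take the common refinement of the partitions $\{Z_0,\dots,Z_k\}$ from the cover. It
has a bounded number of classes. Let $\ell_p$ join $p$ to another sample point of
the same class, and choose it arbitrarily if there is none. Suppose that $\pi$
belongs to $\mathcal U(\mathcal K)$ and that $p$ lies in an arm $Z_i$ of
$\mathcal K$. If $p$ has a partner, the partner also lies in $Z_i$, so $\ell_p$
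meets $Q_i$ by \eqref{eq:arm}. By \eqref{eq:near1}, $p$ is shielded. The number of
exceptions is at most $\delta m+O(1)\le\eta m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The lower bound follows from part (a), since $R_n\to\mu$ almost surely. The upper
bound is Proposition~\ref{prop:sample}(i) with $N=1$, applied to a sequence of
values $\eta\to0$.
\end{proof}

\section{The recursive construction}\label{sec:blocks}
\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $0<\eta<1/2$. Fix a set $P=R_m$ and lines $\ell_p$ as in
Proposition~\ref{prop:sample}. Let $S_1$ be a point. For $n\ge2$, put
$N=\lceil n/m\rceil$ and replace each $p\in P$ by an affine copy $B_p$ of $S_N$.
Make $B_p$ very small, with all its connecting lines very close to $\ell_p$. After
a generic perturbation of the affine maps, the union $S'$ of the blocks is in
general position.

A \emph{transversal} of $A\subset P$ consists of one point from each block $B_q$
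with $q\in A$. As $P$ has finitely many subsets, sufficiently small and thin
blocks have two properties.
\begin{enumerate}
\item[(1)] If $p\notin A$ and $p\in\inte\conv A$, then $B_p$ lies in the hull of
every transversal of $A$.
\item[(2)] Suppose that $p\notin\conv A$ and that $\ell_p$ meets $\inte\conv A$.
Order $B_p$ along $\ell_p$, towards $\conv A$. Then each point of $B_p$ lies in the
hull of any earlier point together with any transversal of $A$.
\end{enumerate}
Let $S_n$ be any $n$-point subset of $S'$. Every peeling sequence of $S_n$ extends
to one of $S'$, by deleting a vertex outside $S_n$ whenever one exists. Thus
$g(S_n)\le g(S')$.

In a peeling sequence of $S'$, replace each point of $B_p$ by the letter $p$. By
(1), this simplified sequence is an $N$-fold peeling of $P$. If $p$ is shielded in
it, apply (2) with $A$ the set of letters after the last $p$. This shows that the
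order inside $B_p$ is forced. Each of the other blocks has at most $g(S_N)$
possible orders. Proposition~\ref{prop:sample} now gives
\[
 g(S_n)\le e^{(h(\mu)+\eta)Nm}\,g(S_N)^{\eta m}.
\]
For $a_n=\frac1n\log g(S_n)$ it follows that
\[
 a_n\le\Bigl(1+\frac mn\Bigr)\bigl(h(\mu)+\eta+\eta\,a_{\lceil n/m\rceil}\bigr).
\]
Since $2\eta<1$, the sequence $a_n$ is bounded. Taking upper limits gives
$\limsup a_n\le(h(\mu)+\eta)/(1-\eta)$, which proves the first assertion when
$\eta$ is small. The second follows from Theorem~\ref{thm:main}(a).
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}
Tameness, as opposed to $h(\mu)<\infty$, was used only to make $\psi$ integrable in
Lemma~\ref{lem:small}. We do not know whether Theorem~\ref{thm:blocks} holds
without it.

The larger gap concerns degenerate limits. Since $g$ depends only on the order
type, a sequence may be redrawn before our theorems are applied. However, some
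limits of order types are not represented by any planar measure~\cite{GHJSV}. Our
proof of Lemma~\ref{lem:atoms} cuts off an extreme point by a small cap, and we
have no substitute for this step when the points live on unboundedly many scales.

Is the infimum of the rates of block constructions equal to
$\liminf g_d(n)^{1/n}$? A positive answer would show that $\lim g_d(n)^{1/n}$
exists. Theorem~\ref{thm:main}(a) holds equally along subsequences, so by
Theorem~\ref{thm:blocks} it would be enough to approach the lower limit by
sequences with tame limit distributions.

\appendix
\section{Proof of Proposition~\ref{prop:example}}\label{sec:example}
Let $v_0,\dots,v_d$ span a simplex with the origin in its interior, and suppose
that their first coordinates are distinct and nonzero. For $0<\eps\ll\delta\ll1$,
consider the invertible contractions
\[
 \Phi_i(x)=(1+\delta x_1)v_i+\eps\,(0,x_2,\dots,x_d).
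\]
They have a unique compactly supported probability measure $\mu$ with
$\mu=\frac1{d+1}\sum_i(\Phi_i)_*\mu$; see~\cite{Hut81}. Its support $F$ is the
disjoint union of the blocks $F_i=\Phi_i(F)$, and $F_i$ is close to $v_i$. No
hyperplane meets all $d+1$ blocks. Iterating, every hyperplane has measure at most
$(d/(d+1))^k$ for all $k$. So $\mu$ is a distribution.

Choose $C$ so that the cone $\Gamma=\{u:|u|\le C|u_1|\}$ contains all $v_i$ and all
$v_i-v_j$ with $i\ne j$ in its interior. Differences of points in different blocks
lie in $\Gamma$. The linear part of $\Phi_i$ maps $\Gamma$ into a narrow double cone
around $\R v_i$, which lies inside $\Gamma$. Hence all differences of points of $F$
lie in $\Gamma$, and those within $F_i$ are nearly parallel to $v_i$. Order $F_i$
towards the origin, using the first coordinate. The ray from $v_i$ through the
origin meets the relative interior of the opposite facet. So if $q$ precedes $p$
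in $F_i$, then
\begin{equation}\label{eq:example}
 p\in\conv\bigl(\{q\}\cup\{z_j:j\ne i\}\bigr)\qquad\text{for all }z_j\in F_j.
\end{equation}

Let $f$ be a clock, and choose $i$ for which the essential supremum $s_i$ of $f$ on
$F_i$ is smallest. Almost every $q\in F_i$ has $f(q)<s_i$, and for such $q$ we can
choose the $z_j$ with $f(z_j)>f(q)$. By \eqref{eq:example}, $f$ is monotone along a
subset of $F_i$ of full measure. Only countably many of its level sets there have
more than one point, and they are null. Thus $f$ is injective on $F_i$ outside a
null set.

Repeat this in the other $d$ blocks with the clocks $f\circ\Phi_j$. After $k$
levels, all but $(d/(d+1))^k$ of the measure is covered by at most $d^k$ sets on
which $f$ is injective. Such a set $Z$ has at most one point on each level, so
$\mu(Z\cap\{I_f>u\})\le e^{-u}$. Therefore
\[
 \varphi(u)\le\Bigl(\frac d{d+1}\Bigr)^k+d^ke^{-u}.
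\]
Taking $k=\lfloor u/(2\log d)\rfloor$ completes the proof.\qed

\end{document}
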